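# Exact low-temperature thermodynamics and crystalline order of vortices in two-dimensional superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the low-temperature behavior of a homogeneous 2D superconductor in the lowest Landau level, uniformly in the size of the system and without assuming that the vortices are ordered. Starting from the recently obtained sharp bounds on the Abrikosov ratio, we prove that the free energy per vortex is $-g^2/\beta_\triangle+\ln(|g|/\beta_\triangle)+f_0+O(|g|^{-c})$ as the coupling $g\to-\infty$, with $f_0$ explicit and $c>0$. The entropy of the Abrikosov ratio, its thermal average and the superfluid density follow. Typical configurations are locally triangular, and the peaks of the structure factor have width at most $|g|^{-1-c}$. This rules out the proposed vortex liquid with correlation length proportional to $|g|$.

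&nbsp;

Thermal fluctuations melt the Abrikosov lattice of a thin film well below $H_{c2}(T)$, and the nature of the state at lower temperatures has long been disputed. In high fields the problem reduces to the lowest Landau level (LLL) and depends on one coupling $g$. The density-functional theory of Herbut and Tešanović [1] predicts weakly first-order freezing at $g=-6.5$, in agreement with Monte Carlo work [2], although continuous melting has also been reported [3]. That theory truncates the interaction between vortices and takes their structure factor from simulations, because the exact entropy of the vortex system appeared impossible to evaluate. Another approach starts from the lattice and its harmonic modes [4], and has been carried to two loops [5]. It presupposes the order in question, and its soft mode destroys the order parameter about which one expands [6]. Moore and coworkers argued instead, from scaling, simulations on a sphere [7] and a parquet resummation in the plane [8], that the vortices remain liquid. In their picture the correlation length and the height of the first peak of the structure factor grow only as $|g|$. Rigorous progress is recent and concerns zero temperature. Using the Fourier certificate of Ref. [9], Di Fratta and Slastikov [10] and Cheng [11] showed that the triangular lattice minimizes the Abrikosov ratio among all LLL states. Crystallization has also been obtained for near-ground states of rotating condensates [12]. At positive temperature the harmonic approximation has been justified for rotators and for atomic chains [13], but we know of no such result for vortices.

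In this paper we replace the approximate description of the low-temperature state by one derived from the full partition function, with controlled errors and no input from simulations. We first show that any state of small excess energy per vortex is a polycrystal, with power-law bounds independent of the number of vortices. We then sum over all polycrystals. This gives the free energy, Eq. (21), the averages (22) and the entropy that was left unevaluated in Ref. [1], Eq. (23). The constant in the free energy is the harmonic one [4,5]; what is new is that it belongs to the true Gibbs state, with all defects and disordered configurations included. The estimate is accurate enough to bound the energy left over for defects and long-wavelength strain. This leads to Eq. (24), which contradicts the asymptotic scaling of Refs. [7,8].

Consider the Ginzburg-Landau partition function in the LLL, with lengths in units of $\sqrt{2\pi}\,l$, where $l$ is the magnetic length. The sample is a rectangular torus with sides $L_1,L_2$ and contains $N=L_1L_2$ vortices. The order parameter is $e^{-\pi|z|^2/2}$ times an entire function, and the quasi-periodic boundary conditions leave a space $\mathcal H$ of complex dimension $N$. After a rescaling of $\psi$,

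$$
Z=\int D\psi\;e^{-S},\qquad S=\int d^2z\,\big(2g|\psi|^2+|\psi|^4\big). \tag{1}
$$

Here $g$ is the coupling of Ref. [1], and $D\psi=\prod_n d^2c_n/\pi$ for the coefficients in an orthonormal basis. A bar denotes the average over the torus and $\langle\cdot\rangle$ the thermal average. We write $(u,v)=\overline{u^*v}$ and $\|u\|^2=(u,u)$. The Abrikosov ratio is $\beta_A=\overline{|\psi|^4}/\|\psi\|^4$. Constants $C$, and those implied by $O(\cdot)$, do not depend on the torus, on $g$, or on the large and small parameters introduced below.

With $a\wedge z=\mathrm{Im}(a^*z)$, the magnetic translations are

$$
T_a\psi(z)=e^{i\pi a\wedge z}\psi(z-a),\qquad T_aT_b=e^{i\pi a\wedge b}\,T_{a+b}. \tag{2}
$$

They commute with the LLL projection $P$, whose kernel has modulus $e^{-\pi|z-z'|^2/2}$. Hence $P$ is bounded on every $L^p$. Any LLL function also obeys the local estimate $|\psi(z)|^2\le C\int_{|z'-z|<1}|\psi|^2$. The Fourier modes of the torus are $e_a(z)=e^{2\pi i a\wedge z}$ with $a\in L_2^{-1}\mathbb Z+iL_1^{-1}\mathbb Z$, and $P(e_a\psi)=e^{-\pi|a|^2/2}T_a\psi$. We describe the density modulation by

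$$
\Delta(a)=\frac{(\psi,T_a\psi)}{\|\psi\|^2}=e^{\pi|a|^2/2}\,\frac{\overline{e_a|\psi|^2}}{\|\psi\|^2},\qquad \mu=\sum_a|\Delta(a)|^2\delta_a , \tag{3}
$$

so that $\beta_A=\int e^{-\pi|a|^2}d\mu$. The structure factor of the superfluid density is $N\langle|\Delta(a)|^2\rangle$.

Let $\Lambda$ be the triangular lattice of unit density, with spacing $r_1=(4/3)^{1/4}>1$, and let $\beta_\triangle=\sum_{a\in\Lambda}e^{-\pi|a|^2}=1.15959\ldots$. By a *lattice state* $\theta$ we mean an LLL function on the plane, with $|\theta|^2$ of mean one, that is an eigenfunction of $T_a$ for all $a$ in a rotated copy of $\Lambda$. Such a joint eigenspace is one-dimensional. All lattice states therefore arise from Abrikosov's solution by a rotation, a magnetic translation and a change of phase.

Apart from standard analysis we use one result from the literature, Theorems 6.1 and 6.4 of Ref. [11]. On every torus, every nonzero state has $\beta_A\ge\beta_\triangle$, and for each smooth compactly supported function $F$ on $[0,\infty)$,

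$$
\Big|\int F(|a|^2)\,d\mu-\sum_{a\in\Lambda}F(|a|^2)\Big|\le C_F\,(\beta_A-\beta_\triangle), \tag{4}
$$

with $C_F$ independent of the torus. Cheng states this under two properties of radial functions on the plane, labeled (G) and (I), which he derives from the computer-assisted estimates of Ref. [9]. We have not rechecked those estimates, and our results depend on them only through the statement just quoted.

Suppose $\Lambda$ has $n_r$ vectors of length $r>0$. Apply Eq. (4) to a cutoff that isolates this shell, and to the same cutoff multiplied by $(|a|^2-r^2)^2$. Apply it also to $(|a|^2-r_1^2)^2$, cut off between the first and second shells. For $w$ below a fixed $w_r>0$ this gives

$$
\Big|\mu\{\,\big||a|-r\big|\le w\}-n_r\Big|+\mu\{0<|a|\le r_1-w\}\le C_r\,\frac{\beta_A-\beta_\triangle}{w^2}. \tag{5}
$$

This restricts only the lengths of the wave vectors. Their directions must be found separately.

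For $g<0$ put $\psi=(|g|/\beta_\triangle)^{1/2}u$ and $\nu=\|u\|^2$, and introduce the reduced temperature $t=\beta_\triangle^2/g^2$. Then

$$
Z=e^{Ng^2/\beta_\triangle}\,t^{-N/2}\,I(t),\qquad I(t)=\int Du\;e^{-E(u)/t}, \tag{6}
$$

$$
E(u)=\int\big(|u|^4-2\beta_\triangle|u|^2+\beta_\triangle\big)=N\big[\beta_\triangle(\nu-1)^2+(\beta_A-\beta_\triangle)\nu^2\big]\ge0 . \tag{7}
$$

The evaluation of $I$ rests on the following property of the states of low energy. *Let $K=3600$, let $R$ be larger than an absolute constant, and suppose $E(u)\le NR^{-K}$. Then for all points $y$ outside a set of area $N/R$ there is a lattice state $\theta_y$ such that*

$$
|u(z)-\theta_y(z)|\le 1/R\qquad\text{for }|z-y|\le3R . \tag{8}
$$

We make no attempt to optimize exponents. In the proof we set $\delta=R^{-90}$ and $\epsilon=\delta^{40}=R^{-K}$.

We first replace $u$ by a bounded state. Fix a positive Schwartz function $G$ of unit integral whose frequencies lie in $|a|\le1$. An example is the convolution of a Gaussian with the square of a real band-limited function. Equations (5) and (7) give $\nu=1+O(\sqrt\epsilon)$ and $G*|u|^2=\nu+h$ with $\overline{h^2}\le C\epsilon$. By the local estimate, $|u|^2\le C_1(\nu+h)$. On the set $Y$ where $|u|^2>4C_1$ we therefore have $|u|^2\le2C_1h$, and so $\overline{1_Y|u|^4}\le C\epsilon$. Let $v$ be $P(u-1_Yu)$, normalized to $\|v\|=1$. Then

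$$
|v|\le C,\qquad \overline{|u-v|^4}\le C\epsilon,\qquad \beta_A(v)-\beta_\triangle\le C\epsilon^{1/4}=C\delta^{10}. \tag{9}
$$

Until Eq. (8) is proved, $\Delta$ and $\mu$ refer to $v$.

The next step is an analogue for wave functions of the fact that a disk touching six equal disks has them at intervals of $60^\circ$ [14]. Choose smooth cutoffs with values in $[0,1]$ and $j$th derivatives $O(\delta^{-j})$. The radial cutoff $\zeta(a)$ equals 1 for $\big||a|-r_1\big|\le\delta$ and vanishes for $\big||a|-r_1\big|\ge2\delta$. The angular cutoff $\kappa(\phi)$ equals 1 for $|\phi|\le\pi/6-4\delta$ and vanishes for $\pi/6-3\delta\le|\phi|\le\pi$. The support of $\chi_\alpha(a)=\zeta(a)\kappa(\arg a-\alpha)$ has diameter at most $2r_1\sin(\pi/6-3\delta)+4\delta\le r_1-\delta$.

Define $V_\alpha=\sum_a\chi_\alpha(a)\Delta(a)^*T_av$. Then $(v,V_\alpha)=\int\chi_\alpha\,d\mu$, and

$$
\|V_\alpha\|^2=\int\chi_\alpha^2\,d\mu+\sum_{a\ne b}M(a,b)\,\rho_a\,\rho_{-b}\,\Delta(b-a), \tag{10}
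$$

where $\rho_a=\overline{e_a|v|^2}$ and $M=\chi_\alpha(a)\chi_\alpha(b)\,e^{\pi(|a|^2+|b|^2)/2-i\pi a\wedge b}$. Only $0<|b-a|\le r_1-\delta$ occurs in the sum. Let $H$ be the function with $\overline{e_aH}=\Delta(a)$ for $0<|a|\le r_1-\delta$ and with no other Fourier components. By Eqs. (5) and (9), $\|H\|\le C\delta^4$.

Write $M=\iint\hat M(x,x')\,e_a(x)e_{-b}(x')\,d^2x\,d^2x'$. The integral of $|\hat M|$ is bounded by a constant times the $H^3(\mathbb R^4)$ Sobolev norm of $M$, which is $O(\delta^{-3})$. The sum in Eq. (10) equals

$$
\iint\hat M(x,x')\;\overline{|v(\cdot-x)|^2\,|v(\cdot-x')|^2\,H}\;d^2x\,d^2x'=O(\delta),
$$

because $v$ is bounded. Thus $\|v-V_\alpha\|^2\le1-\int\chi_\alpha\,d\mu+C\delta$. By Eq. (5), $\int\zeta\,d\mu=6+O(\delta)$, while the angular mean of $\kappa$ is $1/6+O(\delta)$. The mean of $\|v-V_\alpha\|^2$ over $\alpha$ is therefore $O(\delta)$.

Now expand in the angle. We have $V_\alpha=\sum_n\kappa_ne^{-in\alpha}v_n$, where

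$$
v_n=\sum_a\zeta(a)\,e^{in\arg a}\Delta(a)^*\,T_av,\qquad \kappa_n=\frac{\sin(\pi n/6)}{\pi n}+O(\delta),
$$

and $\kappa_0=1/6+O(\delta)$. It follows that

$$
\|v-\kappa_0v_0\|^2\le C\delta,\qquad \|v_n\|^2\le Cn^2\delta\quad\text{if }6\nmid n . \tag{11}
$$

For $|n|\le\delta^{-1/2}$ this is Parseval's identity in $\alpha$, since $|\kappa_n|\ge1/(C|n|)$ when $6\nmid n$. For larger $|n|$ we use $v_n=P(W_nv)$ with $W_n=\sum_a\zeta\,e^{in\arg a}\Delta^*e^{\pi|a|^2/2}e_a$. Since $\|W_n\|\le C$ and $v$ is bounded, $\|v_n\|\le C$, which suffices.

We next localize these relations near a point $y$. Let $X$ be the $L^2$ space on the plane with weight $R^{-2}G(z/R)$, and put $A(a)=T_aT_{-y}v\in X$ for $|a|\le2$. The reproducing formula bounds the $j$th derivatives of $A(a)(z)$ with respect to $a$ by $C(1+|z|)^j$, so their norms in $X$ are $O(R^j)$. For a function $h$ on the annulus $1/2\le|a|\le2$ define

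$$
\ell_y(h)=\sum_a\zeta(a)\Delta(a)^*e_a(y)\,h(a).
$$

Each of the following six quantities has average $O(\delta)$ over $y$:

$$
\begin{gathered}
\|T_{-y}(u-v)\|_X^2,\qquad \|T_{-y}(v-\kappa_0v_0)\|_X^2,\qquad \sum_{6\nmid n}n^{-4}\|T_{-y}v_n\|_X^2,\\
\sup_{|a|\le2}\big(\|A(a)\|_X^2-1\big)^2,\qquad \Big(\int G\,|A(0)|^2-1\Big)^2,\\
\sum_{j\in\mathbb Z^2}(1+|j|)^{-4}\,\big|\ell_y\big((|a|-r_1)e^{ij\cdot a}\big)\big|^2 .
\end{gathered} \tag{12}
$$

For the first three this follows from Eqs. (9) and (11), since the average of $\|T_{-y}\varphi\|_X^2$ is $\|\varphi\|^2$. The fourth and fifth involve only the components of $|v|^2$ with $0<|a|\le1$. By Eq. (5) these are small in mean square together with their derivatives, and Sobolev's inequality controls the supremum. The sixth follows from Parseval's identity in $y$. Hence all six are at most $R^2\delta$ outside a set of area $CN/R^2\le N/R$. Fix $y$ outside this set.

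For a smooth $X$-valued function $\xi$ of the angle, let $h_\xi(a)=(\xi(\arg a),A(a))_X$. Since $T_{-y}T_a=e_a(y)T_aT_{-y}$, a Fourier mode $\xi=e^{-in\phi}\xi_n$ gives $\ell_y(h_\xi)=(\xi_n,T_{-y}v_n)_X$. The Cauchy-Schwarz inequality, applied with the third and sixth quantities in Eq. (12), yields

$$
\begin{aligned}
|\ell_y(h_\xi)|&\le R\sqrt\delta\,\|\xi\|_{C^2}&&\text{if }\xi\text{ has no modes with }6\mid n,\\
|\ell_y(h)|&\le CR\sqrt\delta\,\|h\|_{C^3}&&\text{if }h=0\text{ on }|a|=r_1 .
\end{aligned} \tag{13}
$$

For the second line, multiply $h/(|a|-r_1)$ by a fixed cutoff and expand it in a Fourier series on $[-\pi,\pi]^2$.

These bounds force $v$ to select an orientation. Write $A_\phi=A(r_1e^{i\phi})$. Let $p_\pm(\phi)$ be the component of $A_\phi$ orthogonal to $A_{\phi\pm\pi/3}$, and let $d(\phi)=\|p_+\|_X^2+\|p_-\|_X^2$. Suppose that $d(\phi)\ge R^{-10}$ for every $\phi$, and define

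$$
\xi_\pm(\phi)=\frac{(A_\phi,A(0))_X}{d(\phi)}\,p_\pm(\phi),\qquad \xi(\phi)=\sum_\pm\big[\xi_\pm(\phi)-\xi_\pm(\phi\mp\pi/3)\big]. \tag{14}
$$

Then $\xi$ has no modes with $6\mid n$, and the $C^3$ norms of $\xi$ and $h_\xi$ are $O(R^{43})$. The shifted terms are orthogonal to $A_\phi$, so that $(\xi(\phi),A_\phi)_X=(A(0),A_\phi)_X$. In other words, $h_\xi$ agrees on the circle $|a|=r_1$ with $h_0(a)=(A(0),A(a))_X$. Equation (13) then gives $|\ell_y(h_0)|\le CR^{44}\sqrt\delta=C/R$. But $\ell_y(h_0)=(A(0),T_{-y}v_0)_X$, which equals $6+O(R\sqrt\delta)$ by Eq. (12). This contradiction shows that $d(\phi)<R^{-10}$ for some $\phi$.

At that angle $A_\phi$ lies within $CR^{-5}$ of a multiple of each of $A_{\phi\pm\pi/3}$. The multipliers may be taken of modulus one, because all three norms are $1+O(R\sqrt\delta)$. Since $1-e^{\pm i\pi/3}=e^{\mp i\pi/3}$, Eq. (2) and the local estimate give

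$$
|U_\pm A(0)-A(0)|\le CR^{-4}\qquad\text{on }|z|\le8R,
$$

where $U_\pm$ is a constant phase times the magnetic translation by $r_1e^{i(\phi\mp\pi/3)}$. These two vectors generate a rotated copy of $\Lambda$, so $U_+$ and $U_-$ commute.

Let $\tilde v$ be the $U_\pm$-invariant function that equals $A(0)$ on the central cell. Any cell meeting $|z|\le4R$ is reached in $O(R)$ steps inside $|z|\le5R$, so $|\tilde v-A(0)|\le CR^{-3}$ there. Both functions are bounded, and hence $|P\tilde v-A(0)|\le CR^{-3}$ on $|z|\le3R$. The function $P\tilde v$ is invariant and lies in the LLL, so it is a nonnegative multiple of a lattice state $\theta$. Since $\int G|\theta|^2=1$, the fifth quantity in Eq. (12) shows that the multiple is $1+O(R^{-3})$. Finally, the first quantity and the local estimate allow us to replace $v$ by $u$. This proves Eq. (8) with $\theta_y=T_y\theta$.

We turn to the fluctuations. The part of $E(u+\varphi)$ quadratic in $\varphi$ is

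$$
q_u(\varphi)=\int\big[\,4|u|^2|\varphi|^2+2\,\mathrm{Re}(u^{*2}\varphi^2)-2\beta_\triangle|\varphi|^2\,\big]. \tag{15}
$$

For a lattice state it couples only the Bloch functions $T_k\theta$ and $T_{-k}\theta$, with $k$ in a unit cell of $\Lambda$. The matrix elements are the cell averages $\beta_k$ of $|\theta|^2|T_k\theta|^2$ and $\gamma_k$ of $\theta^{*2}\,T_k\theta\,T_{-k}\theta$. Parseval's identity and the formula for $P(e_a\theta)$ give Eilenberger's spectrum [4],

$$
\begin{gathered}
\beta_k=\sum_{a\in\Lambda}e^{-\pi|a-k|^2},\qquad \gamma_k=\sum_{a\in\Lambda}e^{-\pi|a-k|^2+2\pi i a\wedge k},\\
\lambda_\pm(k)=4\beta_k-2\beta_\triangle\pm2|\gamma_k|,\qquad f_0\equiv\frac12\int_{\rm cell}d^2k\,\ln\big[\lambda_+(k)\lambda_-(k)\big].
\end{gathered} \tag{16}
$$

We have $\lambda_-\ge0$, because $\theta$ minimizes $E$ on every commensurate torus. The product $\lambda_+\lambda_-$ is real-analytic and periodic. It is not identically zero. Indeed, when $k$ is the center of a triangle of $\Lambda$, a rotation by $120^\circ$ about $k$ gives $\gamma_k=e^{2\pi i/3}\gamma_k=0$, while $2\beta_k\ge6e^{-\pi r_1^2/3}>\beta_\triangle$. By the sublevel estimate for analytic functions, the set where $\lambda_-\le m$ has area at most $Cm^\eta$ for some $\eta\in(0,1]$. Hence $f_0$ is finite, and replacing $\lambda_\pm$ by $\max(\lambda_\pm,m)$ changes it by $O(m^\eta)$.

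From now on $|g|$ is large, $L_1,L_2\ge|g|^3$, and

$$
R=t^{-1/(2K)},\qquad m=R^{-1/8}.
$$

Divide the torus into rectangular boxes with sides between $R$ and $2R$. A *pattern* $\Theta$ is a function that equals either a lattice state or zero on each box, the empty boxes having total area at most $N/R$. The lattice states in different boxes need not be related. Let $\lambda_1,\dots,\lambda_{2N}$ be the eigenvalues of $q_\Theta$ relative to $\int|\varphi|^2$ on the real space $\mathcal H$. All patterns have nearly the spectrum of the perfect crystal. More precisely, if $F$ is real, and both $|F|$ and its Lipschitz constant are at most $1/m$ on a fixed interval containing all the spectra, then

$$
\frac1N\sum_jF(\lambda_j)^2=\sum_\pm\int_{\rm cell}d^2k\,F(\lambda_\pm(k))^2+O\big(m^{-2}R^{-1/2}\big). \tag{17}
$$

To see this, take a box $B$ on which $\Theta=\theta$. Let $J$ restrict a function on the plane to $B$ and regard the result as a function on the torus. The forms $q_\Theta$ on the torus and $q_\theta$ on the plane belong to self-adjoint operators $Q=P\mathcal M_\Theta P$ and $Q'=P\mathcal M_\theta P$. Here the $\mathcal M$'s are bounded, real-linear and act pointwise, and $\mathcal M_\Theta J=J\mathcal M_\theta$. The Gaussian decay of the kernel confines $PJ-JP$ to the boundary of $B$, so its Hilbert-Schmidt (HS) norm is $O(\sqrt R)$. The same is then true of

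$$
QJ-JQ'=P\mathcal M_\Theta(PJ-JP)+(PJ-JP)\mathcal M_\theta P .
$$

For self-adjoint operators one has $\|F(Q)J-JF(Q')\|_{\rm HS}\le\mathrm{Lip}(F)\,\|QJ-JQ'\|_{\rm HS}$ [15]. Thus $F(Q)PJ$ and $JF(Q')P$ differ by $O(\sqrt R/m)$ in HS norm. Each has norm $O(R/m)$, so their squared norms differ by $O(R^{3/2}/m^2)$.

The squared norm of the first is the contribution of $B$ to $\sum_jF(\lambda_j)^2$. By periodicity, that of the second is the area of $B$ times the main term of Eq. (17), up to $O(R/m^2)$. The empty boxes together contribute $O(N/(Rm^2))$. Summing over boxes proves Eq. (17).

We use it twice: with a piecewise linear $F$ equal to 1 below $m$ and to 0 above $2m$, and with $F^2=1+\ln[\max(\lambda,m)/m]$. If $n_s$ is the number of eigenvalues $\lambda_j\le m$, the result is

$$
n_s\le CNm^\eta,\qquad \frac1{2N}\sum_j\ln\max(\lambda_j,m)=f_0+O(m^\eta). \tag{18}
$$

We can now bound $I$ from above. The sum is organized around minima of the energy, in the spirit of the inherent structures of Stillinger and Weber [16]. Equation (7) implies $E\ge N(\nu-5/4)$, so $\int Du\,e^{-E}\le e^{5N/4}$. The states with $E>N\sqrt t$ therefore contribute at most $e^{-N/(2\sqrt t)}$. All other states obey Eq. (8).

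On a given box the lattice states form a compact four-parameter family with Lipschitz constant $O(R^2)$ in the maximum norm. A fixed list of $O(R^{12})$ of them thus approximates every one to within $1/R$. There are at most $e^{N/R}$ patterns made from these lists. For each such pattern let $\mathcal C_\Theta$ be the set of $u\in\mathcal H$ with $\nu\le2$ and $|u-\Theta|\le2/R$ on the nonempty boxes. By Eq. (8), these compact convex sets cover all states with $E\le N\sqrt t$.

The first two terms in the integrand of Eq. (15) have a nonnegative sum. Whatever $u$ does in the empty boxes, we therefore have $q_u(\varphi)\ge q_\Theta(\varphi)-(C/R)\int|\varphi|^2$ throughout $\mathcal C_\Theta$. Let $x_j$ be the coordinates of $u$ in the eigenbasis of $q_\Theta$, and hold fixed the $n_s$ coordinates with $\lambda_j\le m$. On the resulting slice of $\mathcal C_\Theta$ the energy is strictly convex. Let $\hat u$ be its minimizer on the slice. The derivative of $E$ at $\hat u$ toward $u$ is nonnegative, even if $\hat u$ lies on the boundary, so Taylor's formula gives

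$$
E(u)\ge E(\hat u)+\sum_{\lambda_j>m}(\lambda_j-C/R)\,(x_j-\hat x_j)^2 . \tag{19}
$$

The integral of $e^{-[E(u)-E(\hat u)]/t}$ over the slice is at most $\prod_{\lambda_j>m}[t/(\lambda_j-C/R)]^{1/2}$. The remaining coordinates lie in the ball $\sum x_j^2\le2N$. Its measure is at most the integral of $e^{t(2N-\sum x_j^2)}$, which is $e^{2Nt}t^{-n_s/2}$. By Eq. (18) these coordinates change the exponent by only $O(Nm^\eta|\ln t|)$. Fix $0<p<\eta/(16K)$ and put $\sigma=t^p$. For small $t$ we obtain

$$
\sum_\Theta\int_{\mathcal C_\Theta}Du\;e^{-[E(u)-E(\hat u)]/t}\le t^Ne^{-Nf_0+N\sigma}. \tag{20}
$$

Since $E(\hat u)\ge0$, it follows that $I\le2t^Ne^{-Nf_0+N\sigma}$.

For the opposite bound, let $\Theta$ be a single lattice state on the whole rectangle and put $u_0=P\Theta\in\mathcal H$. The difference $u_0-\Theta$ is bounded and decays as a Gaussian away from the edges, so $E(u_0)\le C(L_1+L_2)$. Let $\varphi$ be Gaussian, with weight $\exp[-\sum_j\max(\lambda_j,m)x_j^2/t]$ for its coordinates. Its variance at any point is $O(t/m)$. The terms odd in $\varphi$ average to zero, so the mean of $E(u_0+\varphi)$ is at most $Nt+C(L_1+L_2)+CNt^2/m^2$. Jensen's inequality gives

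$$
\ln I\ge\frac12\sum_j\ln\frac{t}{\max(\lambda_j,m)}-\frac{C(L_1+L_2)}{t}-\frac{CNt}{m^2}\ge N(\ln t-f_0-\sigma).
$$

Put $c=p/2$. Together with Eq. (6), the two bounds give the main result. *For all sufficiently large negative $g$, and uniformly in $L_1,L_2\ge|g|^3$, the free energy per vortex in units of the temperature is*

$$
-\frac1N\ln Z=-\frac{g^2}{\beta_\triangle}+\ln\frac{|g|}{\beta_\triangle}+f_0+O(|g|^{-c}), \tag{21}
$$

*with $f_0$ given by Eq. (16).* The thermodynamic limit may be taken first, and the torus need not be commensurate with any triangular lattice.

The lower bound on $I$ also shows that $E\le N\sqrt t$ with probability at least $1-e^{-N}$. Typical configurations therefore obey Eq. (8) with $R$ of order $|g|^{1/K}$. By Rouché's theorem, the vortices in the interior of each good disk are matched one to one with sites of a triangular lattice, with displacements $O(1/R)$.

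The thermal averages follow from the same estimates. Take $L_1,L_2\ge g^4$, so that the estimates also hold at neighboring temperatures. For $|x|\le1/2$,

$$
\langle e^{xE/t}\rangle=\frac{I\big(t/(1-x)\big)}{I(t)}=e^{N[-\ln(1-x)+O(\sigma)]}.
$$

The choices $x=\pm\sqrt\sigma$ show that $E=Nt\,[1+O(\sqrt\sigma)]$, both on average and with probability at least $1-2e^{-N\sigma}$. Rescaling $u$ in the integral $I$ gives the exact identity $\langle E\rangle/N=t/2+\beta_\triangle(1-\langle\nu\rangle)$, which then fixes $\langle\nu\rangle$.

For a given direction $u/\|u\|$, the density of $\nu$ is proportional to $\nu^{N-1}e^{-N(\beta_A\nu^2-2\beta_\triangle\nu)/t}$. Its maximum is at $\beta_\triangle/\beta_A+O(t)$, and the second derivative of its logarithm is below $-2N/t$. Hence $\nu=\beta_\triangle/\beta_A+O(t)$ except with probability $2e^{-Nt}$. Since

$$
E/N=\beta_A(\nu-\beta_\triangle/\beta_A)^2+\beta_\triangle(1-\beta_\triangle/\beta_A),
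$$

we find $\beta_A-\beta_\triangle=t\,[1+O(\sqrt\sigma)]$ outside the exceptional events. These are negligible in the average, because $\beta_A\le CN$ always and $N\ge g^8$. *The average Abrikosov ratio and superfluid density are thus*

$$
\langle\beta_A\rangle=\beta_\triangle+\frac{\beta_\triangle^2}{g^2}+O(|g|^{-2-c}),\qquad \big\langle\,\overline{|\psi|^2}\,\big\rangle=\frac{|g|}{\beta_\triangle}-\frac1{2|g|}+O(|g|^{-1-c}). \tag{22}
$$

At $g=-6.5$ the first two terms give $\langle\beta_A\rangle=1.19$, close to the value of about 1.2 used in Ref. [1]. Our error bounds do not reach such moderate couplings.

Let $e^{Ns(\beta)}$ be the fraction of the unit sphere of $\mathcal H$ on which $\beta_A\le\beta$. Up to normalization and the elementary term $-\frac12\ln\beta$, the function $s$ is the torus version of the entropy in Eq. (4) of Ref. [1]. In polar form, $Du$ is the uniform probability on the sphere times $N^N\nu^{N-1}d\nu/(N-1)!$, and $N^N/(N-1)!=e^{N+O(\ln N)}$.

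Restricting $I$ to $\beta_A\le\beta_\triangle+t$ and $1\le\nu\le1+t$ gives $N^{-1}\ln I\ge s(\beta_\triangle+t)-Ct$. Conversely, at least half of $I$ comes from the typical states just described. This gives $N^{-1}\ln I\le s(\beta_\triangle+t+Ct\sqrt\sigma)+C\sqrt\sigma$. *For small $x>0$ and $L_1,L_2\ge x^{-3}$, the entropy is therefore*

$$
s(\beta_\triangle+x)=\ln x-f_0+O(x^{c}). \tag{23}
$$

The method also limits how disordered the state can be at long distances. The thermal excess of $\beta_A$ is of order $g^{-2}$, so Eq. (5) alone allows peaks of width $1/|g|$. This is exactly the width proposed in Refs. [7,8]. Equation (20) contains more information, because the factor $e^{-E(\hat u)/t}$ has not yet been used. Dividing by the lower bound on $I$, we see that the probability that $u$ lies in some $\mathcal C_\Theta$ with $E(\hat u)>3N\sigma t$ is at most $e^{-N\sigma}$. With probability at least $1-2e^{-N\sigma}$ there is consequently a state $\hat u$ with

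$$
\beta_A(\hat u)-\beta_\triangle\le C\sigma t,\qquad \|u-\hat u\|^2\le2\sqrt t/m,
$$

where the second bound comes from Eq. (19). A small change of the order parameter thus removes all but a fraction $O(\sigma)$ of the thermal energy.

Apply the truncation (9), with $\epsilon=\sqrt t$, to both $u$ and $\hat u$. The two bounded states obtained differ by $O(t^{1/8})$ in the norm $\|\cdot\|$, so $\overline{|u-\hat u|^4}\le Ct^{1/4}$. It follows that $\big\|\,|u|^2-|\hat u|^2\big\|\le Ct^{1/16}$. By Eq. (3) and Parseval's identity, the measures $\mu$ of the two states differ by $O(t^{1/16})$ on any subset of a fixed disk. We now apply Eq. (5) to $\hat u$, where its right side is only $O(\sigma t/w^2)$. *For each shell radius $r$ of the triangular lattice, for $L_1,L_2\ge g^4$ and for $|g|^{-1-c}\le w\le w_r$,*

$$
\sum_{||a|-r|\le w}\big\langle|\Delta(a)|^2\big\rangle=n_r+O(|g|^{-c}), \tag{24}
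$$

*with a constant depending only on $r$.* The exceptional event is again negligible, since $\mu$ gives a fixed disk weight at most $C\beta_A\le CN$.

Each peak therefore carries asymptotically the full weight of the perfect crystal, inside a ring much thinner than $1/|g|$. The thinnest ring in Eq. (24) contains $O(N|g|^{-1-c})$ wave vectors, so the structure factor averaged over it is at least a constant times $|g|^{1+c}$. The same lower bound holds if the structure factor is normalized by the thermally averaged density, since $\nu\to1$ both in probability and on average. In the flat geometry, neither the height of the first peak nor its inverse width can grow merely as $|g|$. The asymptotic law of Ref. [8] is thus incorrect. The linear growth found on the sphere [7] cannot persist either, if the two geometries have the same thermodynamic limit, as Dodgson and Moore argued.

These results have definite limits. The exponent $c$ is very small and the constants have not been evaluated. We do not prove that a sharp freezing transition occurs at finite $g$, so its position, order and latent heat remain predictions of Refs. [1,2,5]. Equation (24) does not assert true Bragg peaks or superconducting phase coherence, and it leaves room for a finite correlation length that grows faster than $|g|$. It concerns the structure factor of $|\psi|^2$. For the zeros of $\psi$ we have shown only local triangular order.

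In summary, the sharp bounds on the Abrikosov ratio suffice to determine the low-temperature thermodynamics of the 2D vortex system. They force every low-energy state to be locally triangular, and the sum over all such states can be carried out with a vanishing error per vortex. This yields the free energy, the entropy and average of the Abrikosov ratio, and the superfluid density, without a truncated functional or an assumed lattice. It also shows that the peaks of the structure factor are sharper than zero-temperature scaling allows.

&nbsp;

[1] I. F. Herbut and Z. Tešanović, Phys. Rev. Lett. **73**, 484 (1994).

[2] Z. Tešanović and L. Xing, Phys. Rev. Lett. **67**, 2729 (1991); Y. Kato and N. Nagaosa, Phys. Rev. B **47**, 2932 (1993); J. Hu and A. H. MacDonald, Phys. Rev. Lett. **71**, 432 (1993).

[3] J. Iaconis, R. G. Melko and A. A. Burkov, arXiv:1009.0263.

[4] G. Eilenberger, Phys. Rev. **164**, 628 (1967). For the Hessian on finite tori see F. Nier, Rev. Math. Phys. **19**, 101 (2007), and Ref. [11].

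[5] B. Rosenstein, arXiv:cond-mat/9904439; D. Li and B. Rosenstein, arXiv:cond-mat/0107281; B. Rosenstein and D. Li, arXiv:0905.4224.

[6] K. Maki and H. Takayama, Prog. Theor. Phys. **46**, 1651 (1971); M. A. Moore, Phys. Rev. B **39**, 136 (1989).

[7] J. A. O'Neill and M. A. Moore, Phys. Rev. Lett. **69**, 2582 (1992); M. J. W. Dodgson and M. A. Moore, arXiv:cond-mat/9512123. Their coupling $\alpha_T$ is proportional to $g$.

[8] J. Yeo and M. A. Moore, arXiv:cond-mat/9505119 and arXiv:cond-mat/9603096.

[9] OpenAI, *An atomic certificate for triangular-lattice universal optimality* and *Universal optimality of the triangular lattice*, preprints (September 2026), github.com/openai/math.

[10] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[11] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459. That paper proves geometric stability on each fixed compatible torus. On growing tori it obtains local matching of zeros under an additional condition on the overlaps, which Eq. (8) does not need.

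[12] *Vortex crystallization in rapidly rotating Bose-Einstein condensates: I. Single-crystal selection and bulk vortex density*, arXiv:2612.25476.

[13] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 545 (1981); S. Jansen, W. König, B. Schmidt and F. Theil, arXiv:1904.06169.

[14] For the use of this fact in crystallization see R. C. Heitmann and C. Radin, J. Stat. Phys. **22**, 281 (1980).

[15] F. Kittaneh, Proc. Amer. Math. Soc. **94**, 416 (1985); M. Sh. Birman and M. Solomyak, Integral Equations Operator Theory **47**, 131 (2003).

[16] F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).
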